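# A short proof of the Adamo–Giorgetti–Tanimoto theorem on Wightman fields for pointed conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamo, Giorgetti and Tanimoto proved that left and right charged primary fields with cancelling braidings combine into a two-dimensional conformal Wightman theory. Under a linear energy bound this theory generates a conformal net. For a finite charge group and equal chiral halves, that net is the one they construct from shift operators. We give a short direct proof, which also covers infinite charge groups and unequal chiral halves. A separate final section removes the linear energy bound for strongly integrable sectors.

## 1. Introduction

### Known results

Our subject is the main theorem of [AGT], Theorem 5.9. We know of no proof other than the original one.

The sequel [AGT2] treats lattice extensions of Heisenberg nets and shows in some cases that the Wightman fields generate the net. Gui [G1] compares field and net extensions of rational chiral theories, using categorical extensions and a strong intertwining hypothesis. In [G2] he constructs two-dimensional nets of Cardy type, without Wightman fields.

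### What is new

Sections 3–5 prove the whole theorem without using any result of [AGT]. Three steps are replaced.

| Step | Proof in [AGT] | Proof here |
|---|---|---|
| Exchange relation | Comparison of three regularized distributions | Matrix elements are computed explicitly |
| Strong commutativity | Glimm–Jaffe commutator theorems [GJ], and an appendix of estimates | One numerical range argument |
| Identification of the net | The net of [AGT, Theorem 4.2], Longo–Rehren Q-systems and canonical endomorphisms [LR], and a uniqueness theorem from [KL] | Two commuting families of unitaries differ by a symmetric scalar cocycle |

The new identification needs neither a finite group nor equal chiral halves. Section 6, which Sections 3–5 do not use, removes the linear energy bound.

Several ideas have precedents. The finiteness argument in Lemma 1 is familiar from vertex algebras [DL]. Lemma 3 is a commutator theorem in the tradition of [FL, DF, TL]. Charged unitaries go back to [DHR], and cocycle arguments classify current algebra extensions in [BMT, AGT2]. Section 6 borrows smoothing and modular techniques from [DSW, CKLW].

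## 2. Setting and statement

### Chiral data

Let $G$ be a discrete abelian group, written additively. For $\kappa\in\{L,R\}$, let $\mathcal A_\kappa$ be a conformal net on $S^1=\mathbb R/2\pi\mathbb Z$. It is generated by an adjoint-closed family of Wightman fields $\phi$, the *chiral fields*.

Let $\kappa(g)$, $g\in G$, be commuting, pairwise inequivalent automorphisms of $\mathcal A_\kappa$ localized in an interval $I_0$, with $\kappa(0)=\mathrm{id}$ and $\kappa(g)\kappa(h)\cong\kappa(g+h)$. The *sector* $\mathcal H^g_\kappa$ is the vacuum Hilbert space with the representation $\kappa(g)$. It carries Virasoro operators $L_m$, and $L_0$ has spectrum in $D_{\kappa(g)}+\mathbb N_0$, where $D_{\kappa(g)}\ge0$.

A *primary field* of charge $g$ and weight $d$ is a formal series $\psi(z)=\sum_{s\in\mathbb R}\psi_sz^{-s-d}$. Its modes map finite-energy vectors of each sector $h$ to the sector $g+h$, and satisfy
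$$[L_m,\psi_s]=((d-1)m-s)\psi_{m+s},\qquad \|\psi_s\xi\|\le C(1+|s|)^p\|(1+L_0)^p\xi\| \tag{1}$$
for some $C,p$. Thus $\psi_s$ lowers the energy by $s$, and on each sector only $s$ in one coset of $\mathbb Z$ contributes. The adjoint field has modes $(\psi_{-s})^\dagger$. The identity is a primary field of weight $0$. For a real variable $x$ we write $\psi[x]=\sum_s\psi_se^{-isx}$.

We assume the following.

**(H1)** The chiral fields act on the sectors as mutually local primary fields of charge $0$. The action is irreducible: every nonzero $L_0$-eigenvector in a sector is cyclic there for the modes.

**(H2)** For each $\kappa$ we have an adjoint-closed family of primary fields, the *charged fields*. For every $g\neq0$, some member of charge $g$ does not annihilate the vacuum. For chiral $\phi$ and charged $\psi$, the commutator $[\phi_m,\psi_s]$ depends only on $m+s$. Charged fields of charges $g,h$ satisfy
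$$w^\alpha(1-z/w)^\alpha\,\psi_1(w)\psi_2(z)=z^\alpha(1-w/z)^\alpha\,\psi_2(z)\psi_1(w), \tag{2}$$
where $\alpha=\alpha_\kappa(g,h)\in\mathbb R$ and the binomials are expanded as power series.

**(H3)** The braidings cancel and the spins are integers:
$$e^{i\pi\alpha_L(g,h)}=e^{i\pi\alpha_R(g,h)},\qquad D_{L(g)}-D_{R(g)}\in\mathbb Z .$$

### The two-dimensional fields

Put $\mathcal H_g=\mathcal H_L^g\otimes\mathcal H_R^g$ and $\mathcal H=\bigoplus_g\mathcal H_g$, with vacuum $\Omega\in\mathcal H_0$. Let
$$N=1+L_0^L+L_0^R,\qquad \mathcal D=\bigcap_k\operatorname{Dom}N^k,$$
and give $\mathcal D$ the norms $\|N^k\cdot\|$. A dagger denotes the adjoint restricted to $\mathcal D$. The Virasoro operators integrate to a projective representation $U$ of $\widetilde{\mathrm{Diff}}_+(S^1)\times\widetilde{\mathrm{Diff}}_+(S^1)$ on $\mathcal H$, preserving each $\mathcal H_g$.

Spacetime is the cylinder $\mathcal E=\mathbb R^2/\mathbb Z(2\pi,-2\pi)$. Two points are spacelike if they have lifts $(x,y)$ and $(x',y')$ with
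$$0<x'-x<2\pi,\qquad 0<y-y'<2\pi. \tag{3}$$
A *diamond* is a product $O=I\times J$ of open intervals of length less than $2\pi$. Its spacelike complement $O'$ is again a diamond. We define nets on diamonds; they extend to other open sets by additivity.

A *bulk field* is $\psi_L[x]\otimes\psi_R[y]$, where $\psi_L,\psi_R$ are charged fields of the same charge. A *field* $\Phi$ is a bulk field or one of the chiral fields $\phi[x]\otimes1$, $1\otimes\phi[y]$.

For a closable operator $X$, let $W^*(X)$ be the smallest von Neumann algebra with which $\overline X$ is affiliated. The *field net* is
$$\mathcal F(O)=\bigvee_{\Phi,\ \operatorname{supp}f\subset O}W^*\big(\Phi(f)+\Phi(f)^\dagger\big).$$
In the same sense, the chiral fields on $\mathcal H_0$ generate $\mathcal A(I\times J)=\mathcal A_L(I)\,\bar\otimes\,\mathcal A_R(J)$.

### The shift net

Put $\rho_g=L(g)\otimes R(g)$, $\pi=\bigoplus_g\rho_g$ and $O_0=I_0\times I_0$. The construction of [AGT, §4.1] chooses unitaries $V^{g,h}\in\mathcal A(O_0)$ intertwining $\rho_{g+h}$ with $\rho_g\rho_h$, with $V^{g,0}=1$, such that the shifts
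$$S_g|_{\mathcal H_h}=(V^{g,h})^*:\mathcal H_h\to\mathcal H_{g+h}$$
commute with each other. Our $S_g^*$ is their $\widetilde\psi^g$, and we allow any such choice. The *shift net* is defined by
$$\widetilde{\mathcal A}(O_0)=\pi(\mathcal A(O_0))\vee\{S_g,S_g^*:g\in G\},\qquad \widetilde{\mathcal A}(\gamma O_0)=U(\gamma)\widetilde{\mathcal A}(O_0)U(\gamma)^* .$$

The comparison of the two nets involves two more hypotheses.

**(H4)** The action in (H1) corresponds to the representation $\kappa(g)$. That is, $\kappa(g)$ carries the closure of each localized operator $\phi(f)+\phi(f)^\dagger$ in the vacuum sector to its closure in sector $g$. This is called strong integrability. It gives $\pi(\mathcal A(O))\subset\mathcal F(O)$.

**(H5)** The DHR braidings cancel, as required in the construction of the shift net. Explicitly, choose intervals $I_-<I_0<I_+$ inside an interval $\hat I$, and put $O_1=I_+\times I_-$ and $\hat O=\hat I\times\hat I$. Let $Z_h\in\mathcal A(\hat O)$ be a tensor product of unitary charge transporters such that $\operatorname{Ad}Z_h\circ\rho_h$ is localized in $O_1$. Then $Z_h^*\rho_g(Z_h)$ is the left braiding times the opposite right braiding, and the condition reads
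$$\rho_g(Z_h)=Z_h .$$

### Results

**Theorem A.** *Assume* (H1)–(H3).

**(a)** *The fields form a conformal Wightman theory on $\mathcal E$. They are an adjoint-closed family of operator-valued distributions on the invariant domain $\mathcal D$, with polynomial energy bounds. They commute at spacelike separation. A field of weights $(d_L,d_R)$ satisfies*
$$U(\gamma)\Phi(f)U(\gamma)^*=\Phi(\beta(\gamma)f),\qquad \beta(\gamma)f=\big((\gamma_L')^{d_L-1}(\gamma_R')^{d_R-1}f\big)\circ\gamma^{-1}. \tag{4}$$
*The energy is positive. The vector $\Omega$ is cyclic and spans the Möbius-invariant vectors.*

**(b)** *If the bulk fields satisfy $\|\Phi(f)\xi\|\le C_{\Phi,f}\|N\xi\|$, then $(\mathcal F,U,\Omega)$ is a conformal net on $\mathcal E$.*

**(c)** *If moreover* (H4) *and* (H5) *hold, there is a unitary $\Lambda$, scalar on each $\mathcal H_g$ and fixing $\Omega$, such that $\Lambda\mathcal F(O)\Lambda^*=\widetilde{\mathcal A}(O)$ for all $O$.*

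**Theorem B.** *Under* (H4), *the linear bound can be omitted from* (b) *and* (c).

Theorem 5.9 of [AGT] is Theorem A, with (c) restricted to finite $G$ and $\mathcal A_L=\mathcal A_R$. We have made explicit two conventions of that paper.

- Its proof of cyclicity, given under Theorem 5.7, includes the chiral fields in the theory and uses the irreducibility and nonvanishing in (H1) and (H2). Without these, cyclicity can fail.
- Its proof of (c) starts from the premise that the field net extends $\mathcal A$ acting through $\pi$. This is the only consequence of (H4) that we use for (c). Parts (a) and (b) do not use (H4).

### Standard facts

We use the following general facts about chiral nets.

**(F1)** Local algebras are type III factors and satisfy Haag duality [GF]. Hence $\mathcal A(O)$ is a type III factor and $\mathcal A(O')'=\mathcal A(O)$. Positivity of $L_0$ implies positivity of the translation generator.

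**(F2)** An irreducible representation $\rho$ with a Möbius-invariant unit vector $\xi$ is equivalent to the vacuum representation. Indeed, the vacuum is the only normal state on $\mathcal A_\kappa(I)$ invariant under the dilations of $I$, so $a\Omega\mapsto\rho(a)\xi$ is an isometric intertwiner.

**(F3)** For a real vector field $v=\sum v_me^{imx}$, the operator $T(v)=\sum v_mL_m$ is continuous on $\mathcal D$. The group $e^{itT(v)}$ represents the flow of $v$, preserves $\mathcal D$, and has differentiable orbits in $\mathcal D$ [GW, TL]. Flows generate $\widetilde{\mathrm{Diff}}_+(S^1)$, because $\mathrm{Diff}_+(S^1)$ is simple [Th] and the covering kernel consists of rotations.

## 3. The Wightman axioms

**Smearing.** Every field has the form $\psi_L\otimes\psi_R$ with primary factors. For $f\in C_c^\infty(\mathbb R^2)$, set
$$\Phi(f)=\sum_{s,t}\hat f(s,t)\,\psi_{L,s}\otimes\psi_{R,t},\qquad \hat f(s,t)=\int f(x,y)e^{-i(sx+ty)}\,dx\,dy .$$
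The $(s,t)$ mode lowers $N$ by $s+t$. So (1), with a common $p$, gives
$$\|N^k(\psi_{L,s}\otimes\psi_{R,t})\xi\|\le C(1+|s|+|t|)^{k+2p}\|N^{k+2p}\xi\| .$$
On each $\mathcal H_h$ the sum runs over a coset of $\mathbb Z^2$, and different $\mathcal H_h$ have orthogonal images. Since $\hat f$ decays rapidly,
$$\|N^k\Phi(f)\xi\|\le q_k(f)\|N^{k+2p}\xi\|$$
for a continuous seminorm $q_k$. Thus $\Phi$ is an operator-valued distribution on $\mathcal D$ with polynomial energy bounds. Also $\Phi(f)^\dagger=\Phi^\dagger(\bar f)$.

By (1), the unitary $\tau(a)=\exp i(a_1L_0^L+a_2L_0^R)$ translates $\Phi$ by $a\in\mathbb R^2$. By (H3), $\tau(2\pi,-2\pi)=1$. So the fields and $U$ descend to the cylinder.

**Covariance.** Let $\gamma_t$ be the flow of a left vector field $v$. Put $U_t=e^{itT(v)}$ and $f_t=\beta(\gamma_t)f$. Summing (1) gives
$$i[T(v),\Phi(f_t)]=\Phi\big((d_L-1)v'f_t-v\,\partial_xf_t\big)=\Phi(\partial_tf_t).$$
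Hence $\langle U_t\eta,\Phi(f_t)U_t\xi\rangle$ has derivative zero for $\xi,\eta\in\mathcal D$. This proves (4) for $\gamma_t$. The same holds on the right, and (F3) gives (4) in general.

**Lemma 1.** *Relation (2) implies $\psi_1[x]\psi_2[x']=e^{i\pi\alpha}\psi_2[x']\psi_1[x]$ on the region $0<x'-x<2\pi$.*

*Proof.* It suffices to take matrix elements between $L_0$-eigenvectors, each lying in one sector. Let $A$ and $B$ be those of $\psi_1(w)\psi_2(z)$ and $\psi_2(z)\psi_1(w)$. Both series are homogeneous in $(w,z)$.

By positivity of energy, the exponents of $z$ on the left of (2) lie in a set $r+\mathbb N_0$. On the right the same is true of the exponents of $w$, so those of $z$ are bounded above. The common value $q$ of the two sides is therefore a finite sum of monomials, and
$$A=q\,w^{-\alpha}(1-z/w)^{-\alpha},\qquad B=q\,z^{-\alpha}(1-w/z)^{-\alpha}.$$

Substitute $w^r=e^{irx}$ and $z^r=e^{irx'}$, and put $t=x'-x$. The binomial coefficients grow at most polynomially, so the series converge as distributions to their Abel sums. For $0<t<2\pi$ these are the principal powers of
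$$1-e^{\pm it}=2\sin(t/2)\,e^{\pm i(t-\pi)/2}.$$
Thus $A$ and $B$ equal $q\,(2\sin(t/2))^{-\alpha}e^{-i\alpha(x+x')/2}$ times $e^{i\pi\alpha/2}$ and $e^{-i\pi\alpha/2}$ respectively. ∎

**Locality.** Relation (2) is symmetric in the two fields. So on the region (3), exchanging two bulk fields produces $e^{i\pi\alpha_L}$ in the left factor and $e^{-i\pi\alpha_R}$ in the right. These cancel by (H3).

Chiral fields commute with each other there by (H1). For chiral $\phi$ and charged $\psi$, (H2) says that $(1-e^{i(x-x')})\big[\phi[x],\psi[x']\big]=0$. This settles the remaining case.

**The vacuum.** Positivity of energy and uniqueness of the vacuum follow from (F1) and (F2). We prove cyclicity in the Reeh–Schlieder form needed below.

**Lemma 2.** *Assign a nonempty open set $O_\Phi$ to each field. The vectors $\Phi_1(f_1)\cdots\Phi_n(f_n)\Omega$ with $n\ge0$ and $\operatorname{supp}f_j\subset O_{\Phi_j}$ span a dense subspace of $\mathcal D$.*

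*Proof.* First allow arbitrary supports. On a given $\mathcal H_h$, every mode is a smeared field: take $f=(2\pi)^{-2}e^{i(sx+ty)}\theta$, where the $2\pi\mathbb Z^2$-translates of $\theta\in C_c^\infty(\mathbb R^2)$ sum to $1$. By (H2), each $\mathcal H_g$ contains a nonzero product of $L_0$-eigenvectors obtained from $\Omega$ by modes. By (H1), the chiral modes generate from it a total set of $N$-eigenvectors in $\mathcal H_g$. A total set of $N$-eigenvectors in $\mathcal H$ spans a dense subspace of $\mathcal D$.

Now let a continuous functional $\ell$ on $\mathcal D$ vanish on the vectors in the statement. The function
$$\ell\big(\tau(a^1)\Phi_1(f_1)\cdots\tau(a^n)\Phi_n(f_n)\Omega\big)$$
vanishes for small $a^j\in\mathbb R^2$. In each real coordinate it is the continuous boundary value of a function holomorphic in the upper half-plane, so it vanishes identically. Thus the $f_j$ can be translated independently. By partitions of unity their supports can be arbitrary, so $\ell=0$. ∎

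This proves (a).

## 4. The fields generate a net

**Lemma 3.** *Let $X,Y:\mathcal D\to\mathcal D$ be commuting symmetric operators. Suppose $\operatorname{ad}_N^j(X)N^{-1}$ is bounded for every $j\ge0$, and $YN^{-k}$ is bounded for some $k\in\mathbb N$. Then $W^*(X)$ and $W^*(Y)$ commute.*

*Proof.* On $\mathcal D$ we have
$$N^{k+1}XN^{-k-1}=X+B,\qquad B=\sum_{j=1}^{k+1}\binom{k+1}{j}\operatorname{ad}_N^j(X)N^{-j},$$
and $B$ is bounded. Let $\lambda$ be real with $|\lambda|>\|B\|$, and suppose $\eta\perp N^k(X-i\lambda)\mathcal D$. Then $\zeta=N^{-1}\eta$ is orthogonal to $(X+B-i\lambda)\mathcal D$. Approximating $\zeta$ by vectors of $\mathcal D$ in the norm $\|N\cdot\|$ gives
$$\langle\zeta,(\overline X+B-i\lambda)\zeta\rangle=0 .$$
The imaginary part gives $|\lambda|\|\zeta\|^2\le\|B\|\|\zeta\|^2$, so $\eta=0$.

Therefore $(X-i\lambda)\mathcal D$ is dense in $\mathcal D$ for the norm $\|N^k\cdot\|$, for both signs of $\lambda$. So $\overline X$ is self-adjoint, and $(X-i\lambda)\mathcal D$ is a core for $\overline Y$. On this core $R_\lambda=(\overline X-i\lambda)^{-1}$ commutes with $Y$. Hence $R_\lambda\overline Y\subset\overline YR_\lambda$, and likewise for $R_\lambda^*=R_{-\lambda}$. These two resolvents generate $W^*(X)$. ∎

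*Proof of (b).* Isotony is clear. Covariance follows from (4), which also shows that $\operatorname{Ad}U(\gamma)$ fixes $\mathcal F(O)$ pointwise if $\gamma$ fixes $O$ pointwise. The assertions on energy and invariant vectors are part of (a).

If $\overline X$ is affiliated with $\mathcal M$ and $\mathcal K$ is a closed $\mathcal M$-invariant subspace, then $X$ maps $\mathcal K\cap\mathcal D$ into $\mathcal K$. With Lemma 2, this shows that $\Omega$ is cyclic for each $\mathcal F(O)$.

For locality, let $X_j=\Phi_j(f_j)+\Phi_j(f_j)^\dagger$, with $\operatorname{supp}f_1\subset O$ and $\operatorname{supp}f_2\subset O'$. If either field is a bulk field, Lemma 3 applies, because $[N,\Phi(f)]=i\Phi(\partial_xf+\partial_yf)$.

Suppose both fields are chiral, and let $a_j\in W^*(X_j)$. Then $[a_1,a_2]$ vanishes on $\mathcal H_0$, because $\mathcal A$ is local. Choose a diamond $O_2\subset O$ spacelike to $\operatorname{supp}f_1$, and let $\mathcal M$ be generated by the bulk fields in $O_2$. By the previous case $[a_1,a_2]$ commutes with $\mathcal M$, so it vanishes on $\overline{\mathcal M\mathcal H_0}$.

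This subspace is all of $\mathcal H$. To see this, apply Lemma 2 with the bulk fields in $O_2$ and the chiral fields in $O'$, and use (a) to move the chiral fields to the right. ∎

## 5. Identification of the net

Let $\mathcal F(O)_g$ consist of the elements of $\mathcal F(O)$ that map each $\mathcal H_h$ into $\mathcal H_{g+h}$.

**Lemma 4.** *We have $\mathcal F(O)_0=\pi(\mathcal A(O))$. Restriction to $\mathcal H_0$ is a bijection from $\mathcal F(O)_g$ onto the bounded operators $t:\mathcal H_0\to\mathcal H_g$ satisfying*
$$ta=\rho_g(a)t\qquad(a\in\mathcal A(O')).$$
*If $t$ is unitary, so is its preimage.*

*Proof.* By locality, restrictions satisfy this relation. Restriction is injective because $\Omega$ is cyclic for $\mathcal F(O')$, hence separating for $\mathcal F(O)$. For $g=0$ the target is $\mathcal A(O)$ by Haag duality, so $\mathcal F(O)_0=\pi(\mathcal A(O))$.

For $\chi$ in the compact dual group $\hat G$, let $\Gamma_\chi$ act on $\mathcal H_h$ as $\chi(h)$. Conjugation by $\Gamma_\chi$ multiplies each $\Phi(f)$ by a phase, so it preserves $\mathcal F(O)$. For $x\in\mathcal F(O)$, the average
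$$\int_{\hat G}\overline{\chi(g)}\,\Gamma_\chi x\Gamma_\chi^*\,d\chi$$
lies in $\mathcal F(O)_g$ and sends $\Omega$ to the $\mathcal H_g$-component of $x\Omega$. By cyclicity, $\mathcal F(O)_g\ne0$.

Polar decomposition gives a nonzero partial isometry $v\in\mathcal F(O)_g$. Since $\mathcal F(O)_0$ is a $\sigma$-finite type III factor, it contains isometries $u_1,u_2$ with range projections $v^*v$ and $vv^*$. Then $W=u_2^*vu_1\in\mathcal F(O)_g$ is unitary. For $t$ as in the statement, $W^*t\in\mathcal A(O)$ by duality, and $W\pi(W^*t)$ restricts to $t$. ∎

*Proof of (c).* Since $\rho_g$ is localized in $O_0$, Lemma 4 applies to the identity map $\mathcal H_0\to\mathcal H_g$ of the underlying space. Let $W_g\in\mathcal F(O_0)_g$ be its unitary preimage. Then
$$W_g^*\pi(a)W_g=\pi(\rho_g(a))\qquad(a\in\mathcal A(\hat O)), \tag{5}$$
because both sides lie in $\mathcal F(\hat O)_0$ and agree on $\mathcal H_0$. Moreover $\mathcal F(O_0)_g=W_g\pi(\mathcal A(O_0))$. These spectral subspaces of the $\hat G$-action generate $\mathcal F(O_0)$.

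*The $W_g$ commute.* The element $W_h\pi(Z_h^*)\in\mathcal F(\hat O)_h$ restricts to $Z_h^*$, and $Z_h^*a=\rho_h(a)Z_h^*$ for $a\in\mathcal A(O_1')$. By Lemma 4 for $O_1$ and for $\hat O$, this element lies in $\mathcal F(O_1)$. It therefore commutes with $W_g$. By (5) and (H5), $\pi(Z_h)$ also commutes with $W_g$. Hence $W_h$ does.

*The $W_g$ differ from the shifts by phases.* By definition, $S_g$ satisfies (5) for $a\in\mathcal A(O_0)$ and commutes with $\pi(\mathcal A(O_0'))$. So $S_g^*W_g$ preserves each $\mathcal H_h$ and commutes there with $\mathcal A(O_0)$ and $\mathcal A(O_0')$. By (F1) it is a scalar there:
$$W_g|_{\mathcal H_h}=c(g,h)\,S_g|_{\mathcal H_h},\qquad c(g,h)\in\mathbb T,\quad c(g,0)=1 .$$

*The phases can be removed.* Each of the two families commutes, so comparing $W_gW_h$ and $W_hW_g$ on $\mathcal H_k$ gives
$$c(g,h+k)\,c(h,k)=c(h,g+k)\,c(g,k).$$
Taking $k=0$ shows that $c$ is symmetric. The identity then reads $c(g,k+h)c(k,h)=c(g+k,h)c(g,k)$, which is the cocycle identity. Thus
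$$(\mu,g)(\nu,h)=(\mu\nu\,c(g,h),\,g+h)$$
makes $\mathbb T\times G$ an abelian group.

Since $\mathbb T$ is divisible, the identity character of the subgroup $\mathbb T\times\{0\}$ extends to this group. Its values $\lambda(g)$ at $(1,g)$ satisfy
$$\lambda(0)=1,\qquad\lambda(g)\lambda(h)=c(g,h)\lambda(g+h).$$
Let $\Lambda$ act on $\mathcal H_h$ as $\lambda(h)$. Then $\Lambda W_g\Lambda^*=\lambda(g)S_g$. Since $\Lambda$ commutes with $\pi$, it carries $\mathcal F(O_0)$ onto $\widetilde{\mathcal A}(O_0)$. Since it commutes with $U$, the same holds for every diamond. ∎

This completes the proof of Theorem A. We did not assume that $\widetilde{\mathcal A}$ is well defined or local; in this setting both facts follow from (c).

## 6. Removing the linear energy bound

Assume (H1)–(H4). The linear bound was used only for locality of $\mathcal F$, so Theorem B follows once we prove locality without it.

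We use three more standard facts [GF]. The modular group of $(\mathcal A(O),\Omega)$ consists of Möbius transformations preserving $O$. Each $\rho_g$ is unitarily implemented on each $\mathcal A(O)$. Finally, automorphisms satisfy duality: $\rho_g(\mathcal A(O'))'=\rho_g(\mathcal A(O))$.

Let $\mathcal P(O)$ be the unital algebra generated by the fields smeared in $O$.

**Step 1: weak commutation suffices.** Say that a bounded operator $b$ *commutes weakly* with $P$ if
$$\langle P^\dagger\eta,b\xi\rangle=\langle\eta,bP\xi\rangle\qquad(\xi,\eta\in\mathcal D).$$
Let $\delta_\varepsilon$ be a smooth approximate identity supported in $(-\varepsilon,\varepsilon)$, and put
$$b_\varepsilon=\int\delta_\varepsilon(t)\,e^{itN}be^{-itN}\,dt .$$
Then $b_\varepsilon$ and $b_\varepsilon^*$ preserve $\mathcal D$, and $b_\varepsilon\to b$ strongly.

Suppose $b$ commutes weakly with all fields smeared in $O$, and let $P\in\mathcal P(O)$. The test functions in $P$ have compact support in $O$, so $b_\varepsilon P=Pb_\varepsilon$ on $\mathcal D$ for small $\varepsilon$. Hence $b\overline P\subset\overline Pb$, and the same holds for $b^*$.

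It follows that $\mathcal F(O)'$ consists exactly of these operators $b$, and that every $\overline P$ is affiliated with $\mathcal F(O)$. In particular, taking $G=0$, chiral polynomials on $\mathcal H_0$ are affiliated with $\mathcal A(O)$.

**Step 2: $\pi(\mathcal A(O))\subset\mathcal F(O')'$.** By smoothing elements of smaller diamonds, it suffices to treat $a\in\mathcal A(O)$ such that $\pi(a)$ and $\pi(a)^*$ preserve $\mathcal D$.

For a chiral polynomial $Q\in\mathcal P(O)$, Step 1 shows that the Tomita operator of $(\mathcal A(O),\Omega)$ maps $Q\Omega$ to $Q^\dagger\Omega$. The vectors $Q\Omega$ form a dense subspace of $\mathcal H_0$, by Lemma 2 with $G=0$. This subspace is invariant under the modular group, by (4), so it is a core for the Tomita operator. Hence there are chiral polynomials $Q_n\in\mathcal P(O)$ with
$$Q_n\Omega\to a\Omega,\qquad Q_n^\dagger\Omega\to a^*\Omega .$$

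Let $u:\mathcal H_0\to\mathcal H$ be bounded, map $\mathcal D\cap\mathcal H_0$ into $\mathcal D$, and satisfy $ux=\pi(x)u$ for $x\in\mathcal A(O)$. The vectors $u\Omega$ are total in $\mathcal H$. Indeed, take a diamond $O_2\supset\overline O$ and a unitary $u_g:\mathcal H_0\to\mathcal H_g$ implementing $\rho_g$ on $\mathcal A(O_2)$. We may then use $u=(u_gy)_\varepsilon$ for any $y\in\mathcal A(O_2')$ and small $\varepsilon$.

By (H4), $Q_n^\dagger u\Omega=uQ_n^\dagger\Omega$. For $P\in\mathcal P(O')$, Wightman locality therefore gives
$$\langle u\Omega,Pa\Omega\rangle=\lim_n\langle P^\dagger u\Omega,Q_n\Omega\rangle=\lim_n\langle uQ_n^\dagger\Omega,P\Omega\rangle=\langle u\Omega,\pi(a)P\Omega\rangle .$$
So $P\pi(a)\Omega=\pi(a)P\Omega$ for every $P\in\mathcal P(O')$. Applying this to products shows that $[P,\pi(a)]$ vanishes on the dense subspace $\mathcal P(O')\Omega$. This commutator has an adjoint defined on $\mathcal D$, so it is zero. Step 1 now gives the claim.

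**Step 3: bounded approximation.** Let $X=\Phi(f)$ have charge $g$, with $\operatorname{supp}f\subset O$. Let $X_0$ be the closure of its restriction to $\mathcal D\cap\mathcal H_0$. By Steps 1 and 2, $X_0$ intertwines the actions of $\mathcal A(O')$ on $\mathcal H_0$ and $\mathcal H_g$.

By duality in $\mathcal H_g$, the spectral projection of $X_0X_0^*$ for $[0,n]$ is $\rho_g(e_n)$, where $e_n\in\mathcal A(O)$ and $e_n\uparrow1$. The operator $\rho_g(e_n)X_0$ has a bounded closure $t_n$. By duality in $\mathcal H_0$, $c_n=t_n^*t_n$ lies in $\mathcal A(O)$.

For $P\in\mathcal P(O')$, Step 2 and Wightman locality give
$$\|\pi(e_n)XP\Omega\|^2=\langle XP^\dagger P\Omega,\pi(e_n)X\Omega\rangle=\langle P^\dagger P\Omega,c_n\Omega\rangle=\langle P\Omega,\pi(c_n)P\Omega\rangle\le n\|P\Omega\|^2 .$$
The second equality holds because only the $\mathcal H_0$-component of $P^\dagger P\Omega$ contributes to either side.

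By Lemma 2, $\pi(e_n)X$ is bounded on all of $\mathcal D$. Its closure $b_n$ commutes weakly with $\mathcal P(O')$, so $b_n\in\mathcal F(O')'$. Also $b_n\xi\to X\xi$ for $\xi\in\mathcal D$.

Finally, let $y\in\mathcal F(O_3)$ with $\overline{O_3}\subset O'$. For small $\varepsilon$ we have $y_\varepsilon\in\mathcal F(O')$, so
$$y_\varepsilon X\xi=\lim_n y_\varepsilon b_n\xi=\lim_n b_ny_\varepsilon\xi=Xy_\varepsilon\xi\qquad(\xi\in\mathcal D).$$
Letting $\varepsilon\to0$ shows that $y$ commutes weakly with $X$. As $X$ was arbitrary, Step 1 gives $y\in\mathcal F(O)'$. These elements $y$ generate $\mathcal F(O')$, so $\mathcal F$ is local. This proves Theorem B. ∎

## References

- **[AGT]** M. S. Adamo, L. Giorgetti, Y. Tanimoto, *Wightman fields for two-dimensional conformal field theories with pointed representation category*, Comm. Math. Phys. 404 (2023), 1231–1273; arXiv:2301.12310.
- **[AGT2]** M. S. Adamo, L. Giorgetti, Y. Tanimoto, *Rational and non-rational two-dimensional conformal field theories arising from lattices*, arXiv:2506.01008.
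- **[BMT]** D. Buchholz, G. Mack, I. Todorov, *The current algebra on the circle as a germ of local field theories*, Nucl. Phys. B Proc. Suppl. 5B (1988), 20–56.
- **[CKLW]** S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, *From vertex operator algebras to conformal nets and back*, Mem. Amer. Math. Soc. 254 (2018).
- **[DF]** W. Driessler, J. Fröhlich, *The reconstruction of local observable algebras from the Euclidean Green's functions of relativistic quantum field theory*, Ann. Inst. H. Poincaré A 27 (1977), 221–236.
- **[DHR]** S. Doplicher, R. Haag, J. E. Roberts, *Fields, observables and gauge transformations II*, Comm. Math. Phys. 15 (1969), 173–200.
- **[DL]** C. Dong, J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Birkhäuser, 1993.
- **[DSW]** W. Driessler, S. J. Summers, E. H. Wichmann, *On the connection between quantum fields and von Neumann algebras of local operators*, Comm. Math. Phys. 105 (1986), 49–84.
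- **[FL]** W. G. Faris, R. B. Lavine, *Commutators and self-adjointness of Hamiltonian operators*, Comm. Math. Phys. 35 (1974), 39–48.
- **[G1]** B. Gui, *Comparison of extensions of unitary vertex operator algebras and conformal nets*, arXiv:2505.03235.
- **[G2]** B. Gui, *Minkowskian open/closed conformal field theory possibly without vacuum: the Cardy case*, arXiv:2606.30928.
- **[GF]** F. Gabbiani, J. Fröhlich, *Operator algebras and conformal field theory*, Comm. Math. Phys. 155 (1993), 569–640.
- **[GJ]** J. Glimm, A. Jaffe, *Quantum Physics*, 2nd ed., Springer, 1987, §19.4.
- **[GW]** R. Goodman, N. R. Wallach, *Projective unitary positive-energy representations of* Diff$(S^1)$, J. Funct. Anal. 63 (1985), 299–321.
- **[KL]** Y. Kawahigashi, R. Longo, *Classification of two-dimensional local conformal nets with $c<1$ and 2-cohomology vanishing for tensor categories*, Comm. Math. Phys. 244 (2004), 63–97.
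- **[LR]** R. Longo, K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995), 567–597.
- **[Th]** W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974), 304–307.
- **[TL]** V. Toledano Laredo, *Integrating unitary representations of infinite-dimensional Lie groups*, J. Funct. Anal. 161 (1999), 478–508.
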